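\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Finitely supported biorthogonal systems in the Cohen model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brech and Koszmider proved that for every $n>1$ there is, consistently, a
compact space $K$ such that $C(K)$ has an uncountable biorthogonal system of
measures with $2n$-point supports, but no uncountable semibiorthogonal sequence
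of measures with smaller supports. The $n$-th power of their space is
hereditarily separable, the next power has an uncountable discrete subspace, and
neither $C(K)$ nor $Clop(K)$ has an uncountable irredundant family. We give a
short proof of all these statements. The space is a closed subset of a product,
cut out by equations which are read off from $\omega_1$ Cohen reals. A single
topological property of its finite powers takes the place of the structure
theory of continuous functions and of all the numerical estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A family $(x_i,x_i^*)_{i\in I}$ in
$X\times X^*$ is a biorthogonal system when $x_i^*(x_j)$ is $1$ for $i=j$ and
$0$ for $i\neq j$. A transfinite sequence $(x_\alpha,x_\alpha^*)$ is
semibiorthogonal (\cite{borwein}) when
$$x_\alpha^*(x_\alpha)=1,\qquad
x_\alpha^*(x_\beta)=0\ \text{ for }\alpha>\beta,\qquad
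x_\alpha^*(x_\beta)\geq 0\ \text{ for }\alpha<\beta.$$
Our Banach spaces are the spaces $C(K)$ of continuous real functions on a
compact Hausdorff space $K$, so the functionals are Radon measures. Following
\cite{dzamonjajuhasz}, a biorthogonal system in $C(K)$ is called nice if each of
its functionals is a difference $\delta_y-\delta_z$ of two point masses. Such
systems are closely tied to irredundant families, that is, families in which no
member lies in the subalgebra generated by the others. In the Banach algebra
$C(K)$ this refers to closed subalgebras, and in the algebra $Clop(K)$ of clopen
sets to Boolean subalgebras. See \cite{survey} for a survey.

By a theorem of Todorcevic (\cite{todorcevic}), Martin's axiom with the negation
of the continuum hypothesis gives an uncountable nice biorthogonal system in
$C(K)$ for every nonmetrizable totally disconnected compact $K$. Brech and
Koszmider showed in \cite{bk} that in other models two points need not be
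enough, even when finitely many are.

\begin{definition}
A measure on $K$ is $k$-supported if it is a linear combination of at most $k$
point masses.
\end{definition}

The purpose of this note is to give a simple proof of the main theorem of
\cite{bk}. The proof works for all $n$ in one familiar model.

\begin{theorem}\label{main}
After adding $\omega_1$ Cohen reals to any model of ZFC, for every natural
number $n>1$ there is a totally disconnected compact Hausdorff space $K_{2n}$
such that:
\begin{enumerate}[(a)]
\item $C(K_{2n})$ has an uncountable biorthogonal system with $2n$-supported
functionals;
\item $K_{2n}^{n+1}$ has an uncountable discrete subspace;
\item $C(K_{2n})$ has no uncountable semibiorthogonal sequence with
$(2n-1)$-supported functionals;
\item $K_{2n}^n$ is hereditarily separable;
\item all irredundant families in the Banach algebra $C(K_{2n})$ and in the
Boolean algebra $Clop(K_{2n})$ are countable.
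\end{enumerate}
In particular, there are uncountable biorthogonal systems in $C(K_4)$, and none
of them is nice.
\end{theorem}

The design of the example is due to Brech and Koszmider, whose work continues
that of \cite{bgt}, \cite{shelah} and \cite{rolewicz}. As in \cite{bk}, we split
$\omega_1$ points of the Cantor set into $2n$ points each, and let each new
splitting locally copy earlier ones through balanced maps. The witnesses for (a)
and (b), the particular balanced maps used for (c) and (d), and the derivation
of (e) from (c) are also theirs, and Lemma \ref{pairs} is a special case of the
randomness property which they force. Koszmider realized split spaces inside
products in \cite{equilateral}. There each coordinate is a function of the base
point, away from the point which it splits, and this always produces an
uncountable nice biorthogonal system.

Our proof departs from \cite{bk} in three places. First, $K_{2n}$ is the set of
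solutions of a triangular system of equations in a compact product. It is
therefore compact by definition, and there are no axioms for splitting families
or neighbourhood systems to verify. Second, the equations can be chosen
independently of one another. Cohen forcing thus replaces the special partial
order of \cite{bk}, and conditions are amalgamated by taking their union. Third,
we never analyse the elements of $C(K_{2n})$. In \cite{bk}, part (c) is obtained
by approximating them with simple functions, putting these in a normal form, and
carrying explicit error terms through several claims. Here (c) and (d) both
follow from one statement about neighbourhoods in finite powers, Theorem
\ref{generic}. For (c) we need, in addition, only the continuity of the
functions and an exact piece of linear algebra, Lemma \ref{algebra}.

In Section 2 we attach a compact space to any system of equations of the
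appropriate form and prove (a) and (b) for all these spaces. In Section 3 we
choose the equations generically and prove Theorem \ref{generic}. Forcing is
used only in Lemma \ref{pairs}. Section 4 derives (c), (d) and (e). No result of
\cite{bk} is assumed.

We write $[k]=\{1,\dots,k\}$. For $x\in2^\omega$, the sequence of the first $m$
terms of $x$ is $x|m$, and for distinct $x,y\in 2^\omega$ we let $\Delta(x,y)$
be the least $m$ with $x(m)\neq y(m)$. For the $\Delta$-system lemma and the
basics of forcing we refer to \cite{kunen}.

\section{Split Cantor sets given by equations}

Fix $n>1$ and distinct points $x_\xi\in2^\omega$ for $\xi<\omega_1$. Let
$S=\{\pm1,\dots,\pm n\}$, with the discrete topology.

\begin{definition}
A map $\varphi:S\to S$ is balanced if each set $\varphi^{-1}(b)$ has as many
positive as negative elements.
\end{definition}

\begin{lemma}\label{balanced}
\begin{enumerate}
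\item Constant maps are balanced. If $\varphi$ is balanced, then so is
$\psi\circ\varphi$ for every $\psi:S\to S$.
\item A set $I\subseteq S$ is fixed pointwise by some balanced map if and only
if $|I|\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. Nonempty fibres of a balanced map have at least two elements, so
the map takes, and hence fixes, at most $n$ values. For the converse we may
assume that $|I|=n$. If $I$ has $r$ positive and $n-r$ negative elements, then
$S\setminus I$ has $r$ negative and $n-r$ positive elements. Take a
sign-reversing bijection of $S\setminus I$ onto $I$ and extend it by the
identity on $I$.
\end{proof}

\begin{definition}\label{space}
A rule for $\xi<\omega_1$ is either an element $b\in S$ or a pair
$(\varphi,\eta)$ with $\varphi$ balanced and $\eta<\xi$. Its value at
$t\in S^{\omega_1}$ is, respectively,
$$b[t]=b,\qquad (\varphi,\eta)[t]=\varphi(t(\eta)).$$
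Let $D_\xi$ be the countable set of all rules for $\xi$. Given a choice of rules
$d(\xi,m)\in D_\xi$ for $\xi<\omega_1$ and $m<\omega$, let $K=K(d)$ be the
subspace of $2^\omega\times S^{\omega_1}$ consisting of all $(x,t)$ such that
\begin{equation}\label{equations}
t(\xi)=d(\xi,m)[t]\qquad\text{whenever } x\neq x_\xi\text{ and }
m=\Delta(x,x_\xi).
\end{equation}
The coordinate maps on $K$ are denoted by $\pi(x,t)=x$ and $h_\xi(x,t)=t(\xi)$.
\end{definition}

For fixed $\xi$ and $m$, condition \eqref{equations} involves only $x|(m+1)$ and
at most two values of $t$. So $K$ is closed in the product, and hence it is
compact, Hausdorff and totally disconnected.

For fixed $x$, the equations \eqref{equations} are a recursive definition of
$t$. They prescribe $t(\xi)$ in terms of earlier values, unless $x=x_\xi$, in
which case $t(\xi)$ is free. Consequently, for each $\xi<\omega_1$ and $a\in S$
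there is exactly one point $\pt{\xi}{a}\in K$ with
$$\pi\pt{\xi}{a}=x_\xi,\qquad h_\xi\pt{\xi}{a}=a.$$
Every other point $z\in K$ is the only element of $\pi^{-1}(\pi(z))$. We call
such points unsplit. For $m<\omega$ put
\begin{align*}
N_m(z)&=\{y\in K:\pi(y)|m=\pi(z)|m\} &&\text{if $z$ is unsplit},\\
N_m(z)&=\{y\in K:\pi(y)|m=\pi(z)|m,\ h_\xi(y)=a\} &&\text{if } z=\pt{\xi}{a}.
\end{align*}
These clopen sets decrease to $\{z\}$, so by compactness they form a
neighbourhood base at $z$.

\begin{proposition}\label{positive}
For every choice of rules, $C(K)$ has an uncountable biorthogonal system with
$2n$-supported functionals, and $K^{n+1}$ has an uncountable discrete subspace.
\end{proposition}

\begin{proof}
Define $\tau_{\xi\eta}:S\to S$ by $\tau_{\xi\eta}(a)=h_\xi\pt{\eta}{a}$. Then
$\tau_{\eta\eta}$ is the identity. We show by induction on $\xi$ that
$\tau_{\xi\eta}$ is balanced for $\xi\neq\eta$. All the points $\pt{\eta}{a}$
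obey the same rule $d(\xi,\Delta(x_\eta,x_\xi))$. So $\tau_{\xi\eta}$ is either
constant or equal to $\varphi\circ\tau_{\zeta\eta}$ with $\varphi$ balanced and
$\zeta<\xi$. If $\zeta=\eta$, the latter map is $\varphi$. Otherwise it is
balanced by the inductive hypothesis and Lemma \ref{balanced}(1).

Let $f_\xi$ be the characteristic function of the clopen set $h_\xi^{-1}(1)$,
and let $\mu_\eta=\sum_{a\in S}\sgn(a)\,\delta_{\pt{\eta}{a}}$. Then
$$\mu_\eta(f_\xi)=\sum\{\sgn(a):\tau_{\xi\eta}(a)=1\},$$
which is $1$ for $\xi=\eta$ and $0$ for $\xi\neq\eta$.

Now fix $I\subseteq S$ with $|I|=n+1$. The point $(\pt{\eta}{a})_{a\in I}$ of
$K^I$ lies in the open set $\prod_{a\in I}h_\xi^{-1}(a)$ exactly when
$\tau_{\xi\eta}$ fixes $I$ pointwise. By Lemma \ref{balanced}(2) this happens
exactly when $\xi=\eta$. So these points form an uncountable discrete subspace.
\end{proof}

\section{The generic equations}

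Let $\PP$ be the forcing which adds $\omega_1$ Cohen reals, presented as the set
of finite partial functions from $\omega_1\times\omega$ to $\omega$. By the
$\Delta$-system lemma, every $\omega_1$-sequence of conditions has an
uncountable subsequence whose terms are pairwise compatible. In particular $\PP$
preserves $\omega_1$. Choose the points $x_\xi$ and surjections
$e_\xi:\omega\to D_\xi$ in the ground model $V$. If
$c:\omega_1\times\omega\to\omega$ is the generic function, put
$$d(\xi,m)=e_\xi(c(\xi,m)).$$
From now on $K=K_{2n}$ is the space $K(d)$ computed in $V[c]$, and all results
are statements about $V[c]$. The same $c$ serves for every $n$.

\begin{lemma}\label{pairs}
Let $J$ be finite, and let $\{\xi_\alpha^j:j\in J\}$, for $\alpha<\omega_1$, be
pairwise disjoint subsets of $\omega_1$. Let $\varphi$ be balanced and $b\in S$.
Then there are $\alpha<\beta$ such that for all $j\in J$ and $a\in S$
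\begin{equation}\label{pattern}
h_{\xi_\beta^j}\pt{\xi_\alpha^j}{a}=\varphi(a)\qquad\text{and}\qquad
h_{\xi_\alpha^j}\pt{\xi_\beta^j}{a}=b.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence on which each equality $\xi_\alpha^i=\xi_\alpha^j$ holds
always or never, and delete repeated coordinates. We may thus assume that all
the $\xi_\alpha^j$ are distinct.

Work in $V$, and let $p$ be any condition forcing that the names
$\dot\xi_\alpha^j$ denote distinct countable ordinals. It suffices to find
$q\leq p$ which forces \eqref{pattern} for some $\alpha<\beta$. For each
$\alpha$ take $p_\alpha\leq p$ which decides $\dot\xi_\alpha^j$ for all
$j\in J$, and now write $\xi_\alpha^j$ for the decided values. There are an
uncountable $A\subseteq\omega_1$ and $M<\omega$ such that, for $\alpha\in A$:
\begin{itemize}
\item the conditions $p_\alpha$ are pairwise compatible;
\item $\dom(p_\alpha)\subseteq\omega_1\times M$;
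\item for each $j\in J$, the sequence $x_{\xi_\alpha^j}|M$ does not depend on
$\alpha$.
\end{itemize}
By compatibility, the ordinals $\xi_\alpha^j$ with $\alpha\in A$ and $j\in J$
are distinct. Hence we can pick $\alpha<\beta$ in $A$ with
$\xi_\alpha^j<\xi_\beta^j$ for all $j\in J$. Let
$m_j=\Delta(x_{\xi_\alpha^j},x_{\xi_\beta^j})$. As $m_j\geq M$, the $2|J|$
distinct pairs $(\xi_\alpha^j,m_j)$ and $(\xi_\beta^j,m_j)$ lie outside the
domain of $p_\alpha\cup p_\beta$. So some $q\leq p_\alpha\cup p_\beta$ forces
$$d(\xi_\beta^j,m_j)=(\varphi,\xi_\alpha^j)\qquad\text{and}\qquad
d(\xi_\alpha^j,m_j)=b\qquad\text{for all } j\in J.$$
By \eqref{equations}, this $q$ forces \eqref{pattern}.
\end{proof}

We now translate the lemma into a property of the finite powers of $K$. The
coordinates of $z\in K^k$ are written $z^1,\dots,z^k$.

\begin{definition}\label{regular}
Let $A\subseteq\omega_1$ be uncountable. A sequence $(z_\alpha)_{\alpha\in A}$
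in $K^k$ is regular if there are $J\subseteq[k]$ and $a_j\in S$, for $j\in J$,
such that:
\begin{enumerate}
\item $z_\alpha^j=\pt{\xi_\alpha^j}{a_j}$ for $j\in J$, where the sets
$\{\xi_\alpha^j:j\in J\}$ are pairwise disjoint;
\item for each $j\in[k]\setminus J$, the points $z_\alpha^j$ are all equal or
all unsplit.
\end{enumerate}
For $\varphi:S\to S$, we then let $\varphi z_\alpha\in K^k$ be the result of
replacing $z_\alpha^j$ with $\pt{\xi_\alpha^j}{\varphi(a_j)}$ for every
$j\in J$.
\end{definition}

Every $\omega_1$-sequence in $K^k$ has a regular subsequence. Indeed, we may
assume that the finite sets
$\{\xi: x_\xi\in\{\pi(z_\alpha^1),\dots,\pi(z_\alpha^k)\}\}$ form a
$\Delta$-system with root $E$. For each $\alpha$ and $j$, record whether
$z_\alpha^j$ is unsplit, or which point $\pt{\xi}{a}$ with $\xi\in E$ it is, or
for which $a$ it has the form $\pt{\xi}{a}$ with $\xi\notin E$. There are
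finitely many possible records, so uncountably many $\alpha$ share the same one.
The coordinates of the third kind form $J$. When we pass to an uncountable
subsequence of a regular sequence, we keep the same $J$ and $a_j$.

\begin{theorem}\label{generic}
Let $(z_\alpha)_{\alpha\in A}$ be a regular sequence in $K^k$, let $\varphi$ be
balanced, and let $U_\alpha$ be a neighbourhood of $\varphi z_\alpha$ for each
$\alpha\in A$. Then $z_\alpha\in U_\beta$ for some $\alpha<\beta$ in $A$. If
$\varphi$ is constant, then also $z_\alpha\in U_\beta$ for some $\alpha>\beta$
in $A$.
\end{theorem}

\begin{proof}
Shrinking $A$ and the sets $U_\alpha$, we may assume that there is a single $m$
such that $U_\alpha=\prod_{j\in[k]}N_m((\varphi z_\alpha)^j)$ for all
$\alpha\in A$, and such that the sequences $\pi(z_\alpha^j)|m$ do not depend on
$\alpha$. Let $\alpha,\beta\in A$. For $j\notin J$ we have
$z_\alpha^j\in N_m(z_\beta^j)$ by Definition \ref{regular}(2). Therefore
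$z_\alpha\in U_\beta$ if and only if
$$h_{\xi_\beta^j}\pt{\xi_\alpha^j}{a_j}=\varphi(a_j)\qquad
\text{for all } j\in J.$$
Apply Lemma \ref{pairs} to the sets $\{\xi_\alpha^j:j\in J\}$ with $\alpha\in A$.
The first equality in \eqref{pattern} gives such a pair with $\alpha<\beta$. If
$\varphi$ is constant with value $b$, the second one, with the two indices
exchanged, gives such a pair with $\alpha>\beta$.
\end{proof}

\section{Semibiorthogonal sequences in $C(K_{2n})$ and the power $K_{2n}^n$}

\begin{lemma}\label{algebra}
Suppose that $|J|<2n$, that $r\in\R$, and that $a_j\in S$ and $g_j:S\to\R$ for
$j\in J$. For $\varphi:S\to S$ let
$$T(\varphi)=r+\sum_{j\in J}g_j(\varphi(a_j)).$$
If $T$ is zero on constant maps and nonnegative on balanced maps, then $T$ is
identically zero.
\end{lemma}

\begin{proof}
With $G_a=\sum\{g_j:a_j=a\}$ we have
$T(\varphi)=r+\sum_{a\in S}G_a(\varphi(a))$. Let $a,a'\in S$ have opposite
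signs, and let $b,b'\in S$. The map $\varphi$ which sends $a$ and $a'$ to $b$,
and everything else to $b'$, is balanced. Since $T$ vanishes at the constant map
$b'$,
$$0\leq T(\varphi)=(G_a+G_{a'})(b)-(G_a+G_{a'})(b').$$
As $b$ and $b'$ are arbitrary, $G_a+G_{a'}$ is constant. Because $|J|<2n$, we
have $G_{a_*}=0$ for some $a_*\in S$. Hence $G_a$ is constant for every $a$ of
the sign opposite to that of $a_*$, and then for every other $a$ as well. So $T$
is constant, and its value is $0$.
\end{proof}

\begin{theorem}\label{nosemi}
No uncountable semibiorthogonal sequence in $C(K)$ has $(2n-1)$-supported
functionals.
\end{theorem}

\begin{proof}
Let $k=2n-1$ and suppose that $(f_\alpha,\mu_\alpha)_{\alpha<\omega_1}$ is
semibiorthogonal, where $\mu_\alpha=\sum_{j\in[k]}w_\alpha^j\delta_{z_\alpha^j}$
with $w_\alpha\in\R^k$ and $z_\alpha\in K^k$. Pass to a regular subsequence
$(z_\alpha)_{\alpha\in A}$. Define continuous functions on $\R^k\times K^k$ by
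$$F_\alpha(w,z)=\sum_{j\in[k]}w^jf_\alpha(z^j),\qquad\text{so that}\qquad
\mu_\alpha(f_\beta)=F_\beta(w_\alpha,z_\alpha).$$

Fix $\alpha\in A$. The function $T(\varphi)=F_\alpha(w_\alpha,\varphi z_\alpha)$
has the form considered in Lemma \ref{algebra}, with
$g_j(b)=w_\alpha^jf_\alpha\pt{\xi_\alpha^j}{b}$, and its value at the identity
map is $\mu_\alpha(f_\alpha)=1$. So either $T(\varphi)<0$ for some balanced
$\varphi$, or $T(\varphi)\neq0$ for some constant $\varphi$. By continuity there
are an open box $W\subseteq\R^k$ with rational vertices containing $w_\alpha$,
and a neighbourhood $U_\alpha$ of $\varphi z_\alpha$, such that one of the
following holds:
\begin{enumerate}[(i)]
\item $\varphi$ is balanced and $F_\alpha$ is negative on $W\times U_\alpha$;
\item $\varphi$ is constant and $F_\alpha$ is nowhere zero on
$W\times U_\alpha$.
\end{enumerate}

Shrinking $A$, we may assume that the map $\varphi$, the box $W$ and the case
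which holds are the same for all $\alpha\in A$. In case (i), Theorem
\ref{generic} gives $\alpha<\beta$ with $(w_\alpha,z_\alpha)\in W\times U_\beta$,
and so $\mu_\alpha(f_\beta)<0$. In case (ii), it gives $\alpha>\beta$ with
$(w_\alpha,z_\alpha)\in W\times U_\beta$, and so $\mu_\alpha(f_\beta)\neq0$.
Either conclusion contradicts semibiorthogonality.
\end{proof}

\begin{theorem}\label{hs}
$K^n$ is hereditarily separable.
\end{theorem}

\begin{proof}
In a nonseparable subspace of $K^n$ we could recursively choose points
$z_\beta$, for $\beta<\omega_1$, such that $z_\beta$ belongs to
$U_\beta=K^n\setminus\overline{\{z_\alpha:\alpha<\beta\}}$. Pass to a regular
subsequence. Since $|J|\leq n$, Lemma \ref{balanced}(2) provides a balanced
$\varphi$ which fixes every $a_j$. Then $\varphi z_\beta=z_\beta\in U_\beta$, so
Theorem \ref{generic} gives $\alpha<\beta$ with $z_\alpha\in U_\beta$, a
contradiction.
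\end{proof}

For the last statement we use the Stone--Weierstrass theorem in the following
form (\cite{stone}). A function $f\in C(K)$ belongs to the closed subalgebra
generated by $\mathcal F\subseteq C(K)$ provided that $f(y)=0$ whenever all
members of $\mathcal F$ vanish at $y$, and $f(y)=f(z)$ whenever no member of
$\mathcal F$ separates $y$ from $z$. We do not require subalgebras of $C(K)$ to
contain the constants. Requiring this would only leave fewer irredundant
families.

\begin{corollary}\label{irredundant}
All irredundant families in $C(K)$ and in $Clop(K)$ are countable.
\end{corollary}

\begin{proof}
Suppose that $(f_\alpha)_{\alpha<\omega_1}$ is irredundant in $C(K)$. By the
Stone--Weierstrass theorem, for each $\alpha$ some measure of the form
$\delta_y$ or $\delta_y-\delta_z$ annihilates every $f_\beta$ with
$\beta\neq\alpha$ but does not annihilate $f_\alpha$. Normalizing these
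measures, we get an uncountable biorthogonal system with $2$-supported
functionals. As $2\leq 2n-1$, this contradicts Theorem \ref{nosemi}.

Next, let $\mathcal A$ be a subalgebra of $Clop(K)$ and let $E$ be clopen. If an
$\mathcal A$-measurable simple function $g$ satisfies $\|g-\chi_E\|<1/2$, then
$E=\{g>1/2\}\in\mathcal A$. Such simple functions form an algebra, so the
characteristic functions of an irredundant family in $Clop(K)$ are irredundant
in $C(K)$.
\end{proof}

Proposition \ref{positive}, Theorems \ref{nosemi} and \ref{hs}, and Corollary
\ref{irredundant} give parts (a)--(e) of Theorem \ref{main}. Its final assertion
follows from (a) and (c) with $n=2$, since the functionals of a nice system are
$2$-supported.

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{bgt}
M.~Bell, J.~Ginsburg, and S.~Todor\v{c}evi\'c, \emph{Countable spread of
${\rm exp}\,Y$ and $\lambda Y$}, Topology Appl. \textbf{14} (1982), 1--12.

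\bibitem{borwein}
J.~M. Borwein and J.~D. Vanderwerff, \emph{Banach spaces that admit support
sets}, Proc. Amer. Math. Soc. \textbf{124} (1996), 751--755.

\bibitem{bk}
C.~Brech and P.~Koszmider, \emph{On biorthogonal systems whose functionals are
finitely supported}, Fund. Math. \textbf{213} (2011), 43--66; arXiv:1005.3532.

\bibitem{dzamonjajuhasz}
M.~D\v{z}amonja and I.~Juh\'asz, \emph{CH, a problem of Rolewicz and bidiscrete
systems}, Topology Appl. \textbf{158} (2011); arXiv:0910.3091.

\bibitem{rolewicz}
P.~Koszmider, \emph{On a problem of Rolewicz about Banach spaces that admit
support sets}, J. Funct. Anal. \textbf{257} (2009), 2723--2741.

\bibitem{survey}
\bysame, \emph{Some topological invariants and biorthogonal systems in Banach
spaces}, Extracta Math. \textbf{26} (2011), 271--294.

\bibitem{equilateral}
\bysame, \emph{Uncountable equilateral sets in Banach spaces of the form
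$C(K)$}, Israel J. Math. \textbf{224} (2018); arXiv:1503.06356.

\bibitem{kunen}
K.~Kunen, \emph{Set theory. An introduction to independence proofs},
North-Holland, Amsterdam, 1980.

\bibitem{shelah}
S.~Shelah, \emph{Uncountable constructions for B.A., e.c.\ groups and Banach
spaces}, Israel J. Math. \textbf{51} (1985), 273--297.

\bibitem{stone}
M.~H. Stone, \emph{The generalized Weierstrass approximation theorem}, Math.
Mag. \textbf{21} (1948), 167--184 and 237--254.

\bibitem{todorcevic}
S.~Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category
methods}, Math. Ann. \textbf{335} (2006), 687--715.

\end{thebibliography}

\end{document}
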